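\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Id}{\mathrm{Id}_N}

\title[Ratios of characteristic polynomials by induction]
{Ratios of random characteristic polynomials\\
for the unitary groups $\U_N$, by induction on $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Haar average over $\U_N$ of a product of ratios of characteristic
polynomials is given, for every $N$, by a formula of Conrey, Farmer and
Zirnbauer. We prove this formula by induction on $N$, treating one
eigenvalue of the random matrix as the parameter of an extra ratio for
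$\U_{N-1}$. Once the induction hypothesis is inserted, each term has all
its poles on one side of the unit circle, and its average can be read off.
The only result quoted is Weyl's integration formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be drawn from the unitary group $\U_N$ according to the Haar
probability measure $du$. This note concerns the expected value of a
product of ratios of characteristic polynomials of $u$. Conrey, Farmer and
Zirnbauer \cite{CFZ} evaluated it for all $N$ by identifying it with a
character of a Lie superalgebra and solving the differential equations
which that character obeys. Our aim is a short and elementary proof of
their theorem.

Known today as the \emph{ratios theorem}, their formula is the model for
the ratios conjectures on families of $L$-functions \cite{CFZ2}. It is also
a working tool of random matrix theory; for a recent application to moments
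of traces at arbitrary $N$, see \cite{traces}.

\subsection{Statement of result}

Fix positive integers $p,q$ and put $n=p+q$. Let $x_1,\dots,x_n$ and
$y_1,\dots,y_n$ be non-zero complex numbers with
\begin{equation}\label{range}
  |y_j|<1<|y_l| \qquad (1\le j\le p<l\le n).
\end{equation}
The average to be computed is
\begin{equation}\label{chi}
  \chi_N=\int_{\U_N}\prod_{k=1}^n
  \frac{\Det(\Id-x_k u)}{\Det(\Id-y_k u)}\,du .
\end{equation}
In the notation of \cite{CFZ} one has $x_k=\mathrm{e}^{\mathrm{i}\psi_k}$
and $y_k=\mathrm{e}^{\phi_k}$, and the last $q$ ratios are also written in
terms of the complex conjugate matrix $\bar u$, by means of
\begin{equation}\label{conj}
  \frac{\Det(\Id-x\,u)}{\Det(\Id-y\,u)}
  =\frac{x^N}{y^N}\,
  \frac{\Det(\Id-x^{-1}\bar u)}{\Det(\Id-y^{-1}\bar u)} .
\end{equation}
The following is Thm.\ 1.1 of that paper.

\begin{thm}\label{main}
For every $N\ge1$,
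\begin{equation}\label{formula}
  \chi_N=\frac{1}{p!\,q!}\sum_{\sigma\in\mathrm{S}_n}\ \prod_{l=p+1}^{n}
  \frac{x_{\sigma(l)}^N}{y_l^N}\ \prod_{j=1}^{p}
  \frac{(1-y_j/x_{\sigma(l)})\,(1-x_{\sigma(j)}/y_l)}
       {(1-x_{\sigma(j)}/x_{\sigma(l)})\,(1-y_j/y_l)} .
\end{equation}
\end{thm}

\begin{rem}
The individual terms are defined when the $x_k$ are distinct, which we
assume from now on. Since $\chi_N$ is a polynomial in the $x_k$, the formula
extends to coinciding values by continuity.
\end{rem}

We collect the parameters in three lists,
\[
  X=(x_1,\dots,x_n),\qquad A=(y_1,\dots,y_p),\qquad B=(y_{p+1},\dots,y_n),
\]
and write $\chi_N=\chi_N(X;A,B)$. Products over a list count repeated
entries, empty products are $1$, and $\Pi(S)=\prod_{s\in S}s$. A
\emph{splitting} of $X$ is a decomposition $X=S\sqcup T$ with $|S|=q$ and
$|T|=p$. As in \cite{CFZ}, the theorem implies a formula with unequal
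numbers of factors above and below.

\begin{cor}\label{unequal}
Let $X$ be as above. Let $A$ be any list of $p'\le p+N$ points inside the
unit circle, and $B$ any list of $q'\le q+N$ points outside it. Then
\begin{multline}\label{uneq}
  \int_{\U_N}\frac{\prod_{j=1}^p\Det(\Id-x_j u)\,
  \prod_{l=p+1}^n\Det(x_l\Id-\bar u)}
  {\prod_{a\in A}\Det(\Id-a u)\,\prod_{b\in B}\Det(\Id-b^{-1}\bar u)}\,du\\
  =\sum_{(S,T)}\Pi(S)^N\,
  \frac{\prod_{a,s}(1-a/s)\,\prod_{t,b}(1-t/b)}
       {\prod_{t,s}(1-t/s)\,\prod_{a,b}(1-a/b)} ,
\end{multline}
where $(S,T)$ runs over the splittings of $X$, and $a,b,s,t$ run over
$A,B,S,T$.
\end{cor}

\subsubsection{Formulation in terms of resultants}

For two lists $E,F$ put
\[
  R(E,F)=\prod_{e\in E,\ f\in F}(e-f).
\]
A single number is treated as a list of length one. Define
\begin{equation}\label{c}
  c(S,T;A,B)=\frac{R(S,A)\,R(B,T)}{R(S,T)\,R(B,A)} .
\end{equation}
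The term of (\ref{formula}) indexed by $\sigma$ depends only on the
splitting $T=\{x_{\sigma(j)}\}_{j\le p}$, $S=\{x_{\sigma(l)}\}_{l>p}$, and
each splitting comes from $p!\,q!$ permutations. Multiplying numerator and
denominator of the term by $\Pi(S)^p\,\Pi(B)^p$ turns it into
$(\Pi(S)/\Pi(B))^N\,c(S,T;A,B)$. Hence Thm.\ \ref{main} is contained in the
next statement, where we admit zero parameters and set $\chi_0=1$.

\begin{prop}\label{split}
Let $N,p,q\ge0$. Let $X$ consist of $p+q$ distinct complex numbers, $A$ of
$p$ points inside the unit circle, and $B$ of $q$ points outside it. Then
\begin{equation}\label{goal}
  \chi_N(X;A,B)=\sum_{(S,T)}
  \left(\frac{\Pi(S)}{\Pi(B)}\right)^{\!N}c(S,T;A,B),
\end{equation}
the sum being over the splittings of $X$.
\end{prop}

\subsubsection{Other approaches}

The average (\ref{chi}) is a Toeplitz determinant with rational symbol, so
Thm.\ \ref{main} is a form of Day's formula \cite{Day}. Day's proof is a
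long calculation with determinants. For later treatments see \cite{HJ} and
\cite{BS}, the second of which uses the Cauchy--Binet formula, and the
account in \cite{BM}. Bump and Gamburd \cite{BG} derive the ratios theorem
for sufficiently large $N$ from the theory of symmetric functions. Basor and
Conrey \cite{BC} obtain it for all $N$ by expanding the Fredholm determinant
in the Borodin--Okounkov--Case--Geronimo identity.

The shortest earlier route known to us, and the closest to ours, is that of
Basor and Forrester \cite{BF}. It was applied to (\ref{chi}) by Conrey,
Forrester and Snaith \cite{CFS} and put in general form by Kieburg and Guhr
\cite{KG}. Starting from Weyl's formula, it expresses the integrand through
a Cauchy--Vandermonde determinant of size $N+n$, moves the integrals inside,
and reduces the result to a determinant of size $n$. To arrive at
(\ref{formula}) one then makes a Laplace expansion, evaluates the minors as
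Cauchy determinants, and collects the signs. We keep the first step of this
route and need none of the others.

Both of our lemmas are classical in substance. Lem.\ \ref{peel} is a form of
Heine's integral for orthogonal polynomials (see \cite{Sz}), and
Lem.\ \ref{zero} is an instance of the symmetric interpolation formula of
Chen and Louck \cite{CL}; see also \cite{KSV}. We prove both in a few lines.
What we have not met in the literature is the induction of
Sect.\ \ref{sect:proof} which joins them.

\subsection{Outline of strategy}

In Weyl's formula, one eigenvalue $1/w$ can be made to interact with the
others through the single factor $\Det(\mathrm{Id}_{N-1}-w\,v)$, where
$v\in\U_{N-1}$. This factor is one more ratio of the kind being averaged,
with parameters $x=w$ and $y=0$. Thus the case $(N,p,q)$ of
Prop.\ \ref{split} is an average over $w$ of the case $(N-1,p+1,q)$
(Sect.\ \ref{sect:circle}). The terms with $w\in T$ average to the terms of
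(\ref{goal}), and the terms with $w\in S$ average to zero
(Sect.\ \ref{sect:det}).

\section{The ratio average as an integral over the circle}
\label{sect:circle}

Let $dm$ be the uniform probability measure on the unit circle $\mathbb{T}$,
and put $\Delta(z_1,\dots,z_N)=\prod_{i<k}(z_k-z_i)$. We use Weyl's
integration formula \cite[Ch.\ VII]{Weyl} in the following form: for a
continuous function $f:\mathbb{T}\to\mathbb{C}$,
\begin{equation}\label{weyl}
  D_N(f):=\int_{\U_N}\Det f(u)\,du
  =\frac1{N!}\int_{\mathbb{T}^N}|\Delta(z)|^2\prod_{k=1}^N f(z_k)\,dm(z_k).
\end{equation}
We set $D_0(f)=1$.

\begin{lem}\label{peel}
For $N\ge1$,
\begin{equation}\label{rec}
  \chi_N(X;A,B)=\int_{\mathbb{T}}\frac{R(w,X)}{R(w,A)\,R(w,B)}\;
  \chi_{N-1}\big(X\cup\{w\};A\cup\{0\},B\big)\,dm(w).
\end{equation}
\end{lem}

\begin{proof}
In (\ref{weyl}) expand the Vandermonde determinant
$\overline{\Delta(z)}=\sum_{\sigma}\mathrm{sgn}(\sigma)\prod_k
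z_{\sigma(k)}^{1-k}$. As $\Delta$ is alternating, the $N!$ terms contribute
equally, so
\[
  D_N(f)=\int_{\mathbb{T}^N}\prod_{i<k}(1-z_i/z_k)
  \prod_{k=1}^N f(z_k)\,dm(z_k).
\]
Put $z_N=1/w$ and $f_w(z)=(1-wz)f(z)$. By the same formula for $N-1$, the
integral over $z_1,\dots,z_{N-1}$ equals $f(1/w)\,D_{N-1}(f_w)$. For
$f(z)=\prod_k(1-x_kz)/(1-y_kz)$ this is the integrand of (\ref{rec}).
\end{proof}

\section{Determination of $\chi_N$}\label{sect:det}

\subsection{Dimension zero}

The induction starts from an identity which involves no integral.

\begin{lem}\label{zero}
Under the hypotheses of Prop.\ \ref{split}, $\sum_{(S,T)}c(S,T;A,B)=1$.
\end{lem}

\begin{proof}
We must show that
\[
  P=\sum_{(S,T)}\frac{R(S,A)\,R(B,T)}{R(S,T)}
\]
equals $R(B,A)$. Regard all the parameters as variables. Since $P$ is
symmetric in $X$ and each $R(S,T)$ divides $\Delta(X)$, the product
$\Delta(X)P$ is a polynomial which is alternating in $X$. It is therefore
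divisible by $\Delta(X)$, so $P$ is a polynomial. Each term of $P$ stays
bounded when any one $x_k$ tends to infinity. Hence $P$ does not depend
on $X$.

Now take the entries of $A\cup B$ distinct and put $X=A\cup B$. The factor
$R(S,A)$ vanishes unless $(S,T)=(B,A)$, and that term equals $R(B,A)$. Both
sides being polynomials, $P=R(B,A)$ for all $A$ and $B$.
\end{proof}

\subsection{Proof of the main theorem}\label{sect:proof}

We prove Prop.\ \ref{split} by induction on $N$, for all $p,q$ at once. The
case $N=0$ is Lem.\ \ref{zero}.

Let $N\ge1$. For all $w\in\mathbb{T}$ outside the finite set $X$, the
induction hypothesis applies to $\chi_{N-1}(X\cup\{w\};A\cup\{0\},B)$. It
turns the integrand of (\ref{rec}) into a sum over the splittings of
$X\cup\{w\}$ into parts of sizes $q$ and $p+1$. These are of two kinds.

\medskip\noindent
\emph{First kind: $(S,T\cup\{w\})$, where $(S,T)$ is a splitting of $X$.}
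Since $|S|=|B|$, definition (\ref{c}) gives
\[
  c\big(S,T\cup\{w\};A\cup\{0\},B\big)
  =c(S,T;A,B)\;\frac{\Pi(S)}{\Pi(B)}\;\frac{R(w,B)}{R(w,S)} .
\]
As $R(w,X)=R(w,S)R(w,T)$, the corresponding term of the integrand is
\[
  \left(\frac{\Pi(S)}{\Pi(B)}\right)^{\!N}c(S,T;A,B)\;
  \frac{R(w,T)}{R(w,A)} .
\]
The last factor is holomorphic for $|w|\ge1$ and equals $1$ at $w=\infty$,
because $|T|=|A|$. Its mean over $\mathbb{T}$ is therefore $1$, and we
obtain exactly the term of (\ref{goal}) indexed by $(S,T)$.

\medskip\noindent
\emph{Second kind: $(S\cup\{w\},T)$, where $X=S\sqcup T$ and $|S|=q-1$.}
Up to a factor independent of $w$, the corresponding term of the integrand
is
\[
  \frac{R(w,X)}{R(w,A)\,R(w,B)}\cdot w^{N-1}\cdot\frac{w\,R(w,A)}{R(w,T)}
  =w^N\,\frac{R(w,S)}{R(w,B)} .
\]
This is holomorphic for $|w|\le1$ and vanishes at $w=0$, because $N\ge1$.
Its mean over $\mathbb{T}$ is therefore $0$.

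\medskip
Adding the terms gives (\ref{goal}). This proves Prop.\ \ref{split}, and
with it Thm.\ \ref{main}. \qed

\begin{rem}
The range $N\ge\max(p,q)$, called \emph{stable} in \cite{CFZ}, plays no role
here. Each step lowers $N$ and raises $p$, so the induction leaves that
range whatever its starting point.
\end{rem}

\subsection{Proof of Cor.\ \ref{unequal}}

For completeness we include the passage to the limit, which follows
\cite{CFZ}. If $p'=p$ and $q'=q$, then (\ref{uneq}) is (\ref{goal})
multiplied by $\Pi(B)^N$, in view of (\ref{conj}). Setting an entry of $A$
to zero, or sending an entry of $B$ to infinity, deletes it from both sides.
So (\ref{uneq}) holds whenever $p'\le p$ and $q'\le q$.

Suppose that it holds for $(p+1,q)$ and that $p'\le p+N$. Let the first
entry $x$ of $X$ tend to $0$. The terms with $x\in S$ are
$O(|x|^{N+p+1-p'})$ and disappear. The remaining terms and the left-hand
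side converge to their counterparts for $(p,q)$.

Suppose that it holds for $(p,q+1)$ and that $q'\le q+N$. Let $x$ be the
last entry of $X$, divide by $x^N$, and let $x\to\infty$. The terms with
$x\in T$ are $O(|x|^{q'-q-1-N})$ and disappear, and again we obtain
(\ref{uneq}) for $(p,q)$.

Descending by these two steps from $(\max(p,p'),\max(q,q'))$ proves the
corollary. \qed

\end{document}
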